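\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{A short proof of the co-operadic description of vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A vertex algebra \cite{bor,flm} can be described either by its fields or by
its correlation functions. Hortsch, Kriz and Pultr \cite{hkp} put the second
description in an algebraic form. The rings of regular functions on the
configuration spaces of the affine line make up a graded co-operad, whose
algebras they call VA-algebras. Their main theorem \cite[Theorem 13]{hkp} has
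three clauses. It identifies vertex algebras, in a sense which allows
non-uniform locality, with VA-algebras; uniform vertex algebras with bounded
VA-algebras; and vertex algebras vanishing in degrees below $k$ with algebras
over a certain sub-co-operad $\mc_k$.

\medskip

The proof in \cite{hkp} quotes the existence of correlation functions and the
convergence of their iterated expansions. For the converse, it derives the
commutator formula by partial fractions and deduces locality from it. The
third clause uses an explicit description of $\mc_k$ by filtrations.
The proof given here needs none of these steps, and quotes no result on vertex
algebras. By Taylor's formula, the insertion axiom of a VA-algebra is
equivalent to one identity of formal series, \eqref{ekey} below. In a vertex
algebra, this identity is translation covariance. In a VA-algebra, its special
cases give the vacuum and translation axioms, and locality then comes from
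symmetry. For the third clause, we observe that the matrix coefficients of an
algebra span a sub-co-operad, so that $\mc_k$ never has to be computed.

\medskip

The second and third clauses are proved as stated. {\em The first clause is
false with the locality axiom as printed in \cite{hkp}}: we construct a vertex
algebra in that sense with a three-point series which is not the expansion of
any rational function (Proposition \ref{pex}). Non-uniform locality has to be
required of a commutator inside any product of fields, and not only of a
commutator applied to one vector. We prove the first clause with this reading.
The condition is necessary as well as sufficient, so no larger class of vertex
algebras can be allowed.

\medskip

The closest earlier proof, apart from \cite{hkp}, is Bruegmann's
\cite{brue}, which simplifies a theorem of Huang \cite{huang}. It gives an
analytic counterpart of the uniform clause, using normally convergent sums,
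contour integrals and the operator product expansion. Our two functors are the
ones in \cite{hkp} and \cite{brue}. Bruegmann also notes that insertion into a
one-point function expresses translation invariance, and he obtains uniform
locality from a bound on two-point functions, as we do. Related descriptions of
more general structures are due to Nikolov \cite{nik} and Griffin
\cite[Theorem 3.3.7]{grif}. Three of our devices are classical: clearing
denominators to prove rationality (cf. \cite[\S 3.5]{fhl},
\cite[\S 4.5]{fbz}), the argument of Goddard's uniqueness theorem \cite{god},
and the coefficient space of a comodule \cite{green}. Translation covariance
is also the usual route from locality to three-point associativity
\cite{fhl,fbz}.

\medskip

Section \ref{s2} recalls VA-algebras and rewrites the insertion axiom.
Section \ref{s3} proves the theorem. Section \ref{s4} contains the
counterexample, on which the proof does not depend. The Appendix (Section
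\ref{sapp}) checks the co-operad identities.

\section{Local functions and VA-algebras}
\label{s2}

We work over $\C$, although any field of characteristic $0$ would do. For a
graded vector space $V=\bigoplus_{m\in\Z}V_m$, let $\pi_m$ be the projection
to $V_m$. Elements of $V$ are taken homogeneous whenever convenient, and $|a|$
is the degree of $a$. For a list of variables $z=(z_1,\dots,z_n)$, $n\geq 0$,
put
$$\Delta(z)=\prod_{i<j}(z_i-z_j),\qquad
\mc(n)=\mc(z)=\C[z_1,\dots,z_n][\Delta(z)^{-1}].$$
This is the ring of {\em local functions}. We grade it by degree of
homogeneity, as in the structure maps in the proof of \cite[Theorem 13]{hkp}.
The inclusion of the polynomials in the field of iterated Laurent series
extends to an injective ring homomorphism
$$\iota:\mc(z)\to\C((z_1))\cdots((z_n)).$$
It expands $(z_i-z_j)^{-1}$, for $i<j$, in non-negative powers of $z_j$.
In particular, the last variable of an expansion can be set to $0$.

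Let $z=(z_1,\dots,z_r)$ and $u=(u_1,\dots,u_s)$, with $r,s\geq0$. Write
$f\in\mc(z,u)$ as $h/\Delta(u)^N$, where $h$ has no poles on the diagonals
$u_i=u_j$. The {\em insertion} of the variables $u$ at a new variable $t$ is
$$\Phi f=\Delta(u)^{-N}\cdot
\bigl(\text{Taylor series of $h(z,t+u_1,\dots,t+u_s)$ at $u=0$}\bigr).$$
It does not depend on $N$, since $\Delta(u)$ is translation invariant. Its
part of any given degree in $u$ lies in $\mc(z,t)\otimes\mc(u)$. The
insertions, the permutations of variables, and the counit $\mc(1)\to\C$,
$f\mapsto f(0)$, make up the {\em correlation function co-operad} $\mc$ of
\cite{hkp}.

Let $\iota\Phi f$ be the series obtained by applying $\iota$ to both tensor
factors, and put
$$\partial=\partial_{u_1}+\dots+\partial_{u_s}.$$

\begin{lemma}
\label{ltaylor}
For $f\in\mc(z,u)$, we have $\iota\Phi f=e^{t\partial}\iota f$.
\end{lemma}

\begin{proof}
Since $\partial\Delta(u)=0$, the factor $\iota\Delta(u)^{-N}$ comes out of
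both sides, and we may assume $f=h$. As a rational function of $(t,u)$ over
$\C(z)$, the function $h(z,t+u_1,\dots,t+u_s)$ is regular at the origin. Both
sides are its Taylor series there, with the coefficients expanded in
$\C((z_1))\cdots((z_r))$.
\end{proof}

Written out in terms of insertions, a graded algebra over $\mc$ is the
following.

\begin{definition}
\label{dva}
A {\em VA-algebra} is a graded vector space $V$ with multilinear maps
$$\theta_m:V^n\to V_m\otimes\mc(n),\qquad n\geq0,\ m\in\Z,$$
such that $\theta_m(a_1,\dots,a_n)$ has degree $m-\sum|a_i|$ in the
variables, and the following axioms hold.
\begin{itemize}
\item[(S)] $\theta_m(a_1,\dots,a_n)(z_1,\dots,z_n)$ is invariant under
permutations of the pairs $(a_i,z_i)$.
\item[(U)] $\theta_m(a)(0)=\pi_m a$.
\item[(I)] For lists $\ba=(a_1,\dots,a_r)$ and $\bb=(b_1,\dots,b_s)$, with
$r,s\geq 0$,
$$\Phi\,\theta_m(\ba,\bb)=\sum_{q\in\Z}
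\theta_m\bigl(\ba,\theta_q(\bb)(u)\bigr)(z,t).$$
\end{itemize}
In (I), only one $q$ contributes to each degree in $u$. Morphisms are graded
linear maps commuting with all $\theta_m$. A VA-algebra is {\em bounded} if,
for each $\ba$, we have $\theta_m(\ba)=0$ for $m\ll0$.
\end{definition}

To regard $\mc$ as a $\Z$-sorted co-operad, let $\mc(m;m_1,\dots,m_n)$ be the
part of $\mc(n)$ of degree $m-\sum m_i$. A {\em sub-co-operad} is a family of
subspaces $D(m;m_1,\dots,m_n)$ of these spaces which is stable under
permutations and satisfies
$$\Phi\, D(m;\mathbf{k},\mathbf{l})\subseteq
\prod_{q\in\Z}D(m;\mathbf{k},q)\otimes D(q;\mathbf{l})$$
for all lists of integers $\mathbf{k},\mathbf{l}$. A sum of sub-co-operads is a
sub-co-operad. Hence there is a largest one, $\mc_k$, which vanishes whenever
$m<k$.

\begin{definition}
A {\em $k$-connective VA-algebra} is an algebra over $\mc_k$, that is, a
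VA-algebra in which every $\theta_m(a_1,\dots,a_n)$ lies in
$V_m\otimes\mc_k(m;|a_1|,\dots,|a_n|)$.
\end{definition}

For any maps $\theta_m$ with the degrees of Definition \ref{dva}, put
$$\Theta(\ba)=\sum_m\iota\theta_m(\ba).$$
A given monomial occurs for only one $m$, so this is a formal series with
coefficients in $V$. It determines every $\theta_m(\ba)$.

\begin{lemma}
\label{lkey}
Axiom {\rm(I)} is equivalent to
\begin{equation}
\label{ekey}
e^{t\partial}\,\Theta(\ba,\bb)(z,u)=\Theta\bigl(\ba,\Theta(\bb)(u)\bigr)(z,t),
\end{equation}
where the inner series is substituted coefficient by coefficient.
\end{lemma}

\begin{proof}
By Lemma \ref{ltaylor}, the $V_m$-component of \eqref{ekey} is the image of (I)
under $\iota\otimes\iota$, which is injective and preserves the degree in $u$.
\end{proof}

\section{The main theorem}
\label{s3}

\begin{definition}
\label{dvert}
A {\em vertex algebra} is a graded vector space $V$ with an element
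$1\in V_0$, an operator $T$ of degree $1$, and series
$a(z)=\sum_{n\in\Z} a(n)z^{-n-1}$ depending linearly on $a\in V$, where $a(n)$
is an operator of degree $|a|-n-1$. We require
\begin{gather}
T1=0,\qquad [T,a(z)]=\partial_z a(z),\label{etr}\\
1(z)=\mathrm{Id},\qquad a(z)1\in a+zV[[z]],\label{evac}
\end{gather}
and that for all $a,b,c\in V$ and $m\in\Z$ there be an $N\geq0$ with
\begin{equation}
\label{eloc}
(z-t)^N\pi_m\,[a(z),b(t)]\,c=0.
\end{equation}
Morphisms are graded linear maps preserving $1$, $T$ and the products $a(n)b$.
The algebra is {\em uniform} if $N$ can be chosen to depend only on $a$ and
$b$. We call it {\em multilocal} if for all $a_1,\dots,a_n\in V$, $m\in\Z$ and
$1\leq i<n$ there is an $N\geq 0$ with
\begin{equation}
\label{emulti}
(z_i-z_{i+1})^N\pi_m\,
a_1(z_1)\cdots[a_i(z_i),a_{i+1}(z_{i+1})]\cdots a_n(z_n)1=0.
\end{equation}
\end{definition}

\noindent
{\bf Comment:} Apart from multilocality, this is \cite[Definition 11]{hkp},
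with $T=L_{-1}$. We have made explicit the standard requirements of linearity
and $a(-1)1=a$. The latter is not listed in \cite{hkp}, but it is what the unit
axiom (U) says about fields. Uniform algebras are clearly multilocal. Also,
\eqref{eloc} is the case $n=3$, $i=1$ of \eqref{emulti}, evaluated at $z_3=0$.
As in \cite{hkp}, it is not assumed that $a(n)b=0$ for $n\gg0$.

\medskip

In a vertex algebra, write
$$P(a_1,\dots,a_n)(z)=a_1(z_1)\cdots a_n(z_n)1.$$
We need the usual translation formulas (cf. \cite[\S 4.1]{kac}). For
$A=b_1(u_1)\cdots b_s(u_s)$, axiom \eqref{etr} gives $[T,A]=\partial A$, and so
$e^{tT}Ae^{-tT}=e^{t\partial}A$. Consequently
\begin{equation}
\label{eshift}
e^{tT}P(\bb)=e^{t\partial}P(\bb),\qquad
c(t)1=e^{tT}c,\qquad
A\,c(t)1=e^{tT}e^{-t\partial}Ac.
\end{equation}
The first formula is obtained by acting on $1$. The second is the first for
$s=1$, $u_1=0$. The third follows from the second and the conjugation formula.

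\begin{lemma}
\label{lrat}
In a multilocal vertex algebra, $\pi_mP(a_1,\dots,a_n)=\iota f$ for a unique
$f\in V_m\otimes\mc(n)$. This function has degree $m-\sum|a_i|$, and does not
depend on the order of the pairs $(a_i,z_i)$.
\end{lemma}

\begin{proof}
We may assume $n\geq1$. The series $F=\pi_mP(a_1,\dots,a_n)$ is homogeneous of
the stated degree. Choose an even $N$ for which \eqref{emulti} holds in every
position and for every ordering of $a_1,\dots,a_n$. Put
$\Delta_i=\Delta(z_i,\dots,z_n)^N$. Then $\Delta_iF$ is unchanged when the
factors $a_i(z_i),\dots,a_n(z_n)$ are reordered. Any of them can be put next
to $1$, so $\Delta_iF$ contains no negative powers of $z_i,\dots,z_n$. In
particular, $\Delta_1F$ is a homogeneous power series, hence a polynomial $p$,
and $f=p/\Delta_1$ is independent of the ordering.

Put $G_i=\Delta_i(F-\iota f)$. Every factor $z_j-z_l$, $j<l$, left in the
denominator of $\Delta_if$ has $j<i$. So $G_i$ also contains no negative powers
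of $z_i,\dots,z_n$. Moreover,
$$G_1=0,\qquad G_i=G_{i+1}\prod_{j>i}(z_i-z_j)^N.$$
If $G_{i+1}\neq0$, its part of lowest total degree in $z_{i+1},\dots,z_n$
survives in $G_i$, multiplied by a power of $z_i$. By induction, every $G_i$ is
$0$, including $G_n=F-\iota f$. Uniqueness holds because $\iota$ is injective.
\end{proof}

The next lemma is needed only for the connective clause.

\begin{lemma}
\label{lconn}
A vertex algebra with $V_m=0$ for $m<k$ is uniform.
\end{lemma}

\begin{proof}
Given $a,b$, let $N=\max(0,|a|+|b|-k)$, so that $z^Na(z)b\in V[[z]]$. By
\eqref{eshift},
$$(z-t)^Na(z)b(t)1=e^{tT}e^{-t\partial_z}\bigl(z^Na(z)b\bigr)\in V[[z,t]].$$
The same holds with the two fields interchanged. Multiplication by $z-t$ is
injective on power series, so \eqref{eloc} gives
\begin{equation}
\label{eone}
(z-t)^N[a(z),b(t)]1=0.
\end{equation}
Now fix $c$ and $m$. By \eqref{eshift},
$$[a(z),c(w)]\,b(t)1=e^{tT}e^{-t(\partial_z+\partial_w)}[a(z),c(w)]\,b.$$
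The $V_m$-component of this series involves only the components of
$[a(z),c(w)]b$ in $V_k,\dots,V_m$. Since $z-w$ commutes with
$\partial_z+\partial_w$, it is killed by a power of $z-w$, by \eqref{eloc}.
This fact, and \eqref{eone} for the pair $b,c$, let us move $c(w)$ from right
to left in $\pi_m a(z)b(t)c(w)1$ after multiplying by
$Q=(z-w)^M(t-w)^M$, $M\gg0$. The same applies to $\pi_m b(t)a(z)c(w)1$. Hence
$$Q\,(z-t)^N\pi_m[a(z),b(t)]\,c(w)1=Q\,(z-t)^N\pi_m\,c(w)[a(z),b(t)]1=0.$$
Setting $w=0$ and cancelling $z^Mt^M$ gives \eqref{eloc} with our $N$, which
does not depend on $c$ or $m$.
\end{proof}

\begin{theorem}
\label{tmain}
The rule $\Theta=P$ defines isomorphisms of categories between
\begin{itemize}
\item[(a)] multilocal vertex algebras and VA-algebras;
\item[(b)] uniform vertex algebras and bounded VA-algebras;
\item[(c)] vertex algebras with $V_m=0$ for $m<k$ and $k$-connective
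VA-algebras, for each $k\in\Z$.
\end{itemize}
They are the identity on the underlying graded vector spaces and linear maps.
\end{theorem}

\begin{proof}
(a) Let $V$ be a multilocal vertex algebra. Lemma \ref{lrat} gives unique maps
$\theta_m$ with $\Theta=P$, and they satisfy (S). Axiom (U) follows from
\eqref{evac}. Axiom (I) follows from Lemma \ref{lkey}, because by
\eqref{eshift},
$$P\bigl(\ba,P(\bb)(u)\bigr)(z,t)
=a_1(z_1)\cdots a_r(z_r)\,e^{tT}P(\bb)(u)
=e^{t\partial}P(\ba,\bb)(z,u).$$

Conversely, let $V$ be a VA-algebra. Using (U), define $1$, $T$ and the fields
by
\begin{equation}
\label{edef}
1=\Theta(\,),\qquad \Theta(a)(z)=a+z\,Ta+\cdots,\qquad
a(z)b=\Theta(a,b)(z,0).
\end{equation}
They have the required degrees. We take three special cases of \eqref{ekey}.

For $r=1$ and $t=0$, it says $\Theta(a,\bb)(z,u)=a(z)\Theta(\bb)(u)$. By
induction, $\Theta=P$. In particular, $a(z)1=a+z\,Ta+\cdots$.

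For $r=0$, its coefficient of $t$ says $\partial P(\bb)=TP(\bb)$. When $s=0$,
this is $T1=0$. When $s=2$ and $u=(z,0)$, it is
$\partial_za(z)b+a(z)Tb=Ta(z)b$. This proves \eqref{etr}.

For $r=1$ and $s=0$, it says $\theta_m(a,1)(z,t)=\theta_m(a)(z)$. Applying (S)
and setting $z=0$ gives $1(t)a=a$. This completes \eqref{evac}.

For locality, choose $N$ so that $(z_i-z_{i+1})^N\theta_m(a_1,\dots,a_n)$ has
no pole on $z_i=z_{i+1}$. Interchanging $z_i$ and $z_{i+1}$ in the order of
expansion does not affect the expansion of any remaining denominator. By (S)
and $\Theta=P$, we conclude:
\begin{equation}
\label{epole}
\parbox{3.9in}{\eqref{emulti} holds whenever $\theta_m(a_1,\dots,a_n)$ has a
pole of order at most $N$ on $z_i=z_{i+1}$.}
\end{equation}
Thus $V$ is a multilocal vertex algebra.

The two constructions are mutually inverse: we have recovered $\Theta$ as $P$,
and in every vertex algebra \eqref{edef} holds with $P$ in place of $\Theta$.
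The same formulas show that a graded linear map preserves one structure if and
only if it preserves the other.

\medskip

(b) If $V$ is uniform, the number $N$ in the proof of Lemma \ref{lrat} can be
chosen independently of $m$. The polynomial $p$ there has degree
$m-\sum|a_i|+N\binom{n}{2}$, so it is $0$ for $m\ll0$.

Conversely, let $V$ be bounded. Given $a,b$, choose $N\geq0$ so that every
non-zero $\theta_q(a,b)$ has degree at least $-N$. By (I), the series
$\Phi\,\theta_m(c,a,b)$ has no terms of degree below $-N$ in $u=(u_1,u_2)$. But
if $f=h/(u_1-u_2)^e$ has a pole of order exactly $e$ on $u_1=u_2$, then
$\Phi f$ begins with the non-zero term $h(z,t,t)(u_1-u_2)^{-e}$. So this pole
of $\theta_m(c,a,b)$ has order at most $N$, for all $c$ and $m$. By (S) and
\eqref{epole}, condition \eqref{eloc} holds with this $N$.

\medskip

(c) In a $k$-connective VA-algebra, $\theta_m=0$ for $m<k$, and then $V_m=0$ by
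(U). Conversely, a vertex algebra with $V_m=0$ for $m<k$ is a VA-algebra by
Lemma \ref{lconn} and (a). Let $D(m;m_1,\dots,m_n)$ be the span of the
functions
$$\lambda\,\theta_m(a_1,\dots,a_n),\qquad \lambda\in V_m^*,\quad a_i\in V_{m_i}.$$
Each $\theta_q(\bb)$ is a finite sum $\sum v_j\otimes g_j$ with the $g_j$ in
$D$, as one sees by taking the $v_j$ linearly independent. By (I), the $q$-th
term of $\Phi\,\lambda\theta_m(\ba,\bb)$ is then
$\sum\lambda\theta_m(\ba,v_j)\otimes g_j$. Together with (S), this shows that
$D$ is a sub-co-operad. It vanishes for $m<k$, so $D\subseteq\mc_k$, and $V$ is
an algebra over $\mc_k$.
\end{proof}

\section{Construction of a vertex algebra without correlation functions}
\label{s4}

In a VA-algebra, $\pi_m a(z)b(t)c=\iota\theta_m(a,b,c)(z,t,0)$ contains only
finitely many negative powers of $t$. The following result therefore shows that
the word ``multilocal'' cannot be removed from Theorem \ref{tmain}(a).

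\begin{proposition}
\label{pex}
There is a vertex algebra with elements $a_1,a_2,a_3$ of degree $0$ such that
$\pi_0\,a_3(z)a_1(t)a_2$ contains infinitely many negative powers of $t$.
\end{proposition}

\begin{proof}
We first construct uniform vertex algebras $U^d$, $d\geq1$, in which this
series has a pole of order $3d$. We then take a subalgebra of their product.

Put $x_{ij}=x_i-x_j$. For $I\subseteq\{1,2,3\}$, define a graded space $W_I$ of
local functions in the variables $x_i$, $i\in I$, by
\begin{gather*}
W_\emptyset=\C,\qquad W_i=\C[x_i],\qquad
W_{i3}=x_{i3}^d\,\C[x_i,x_3]\quad(i=1,2),\\
W_{12}=x_{12}^{-3d}\,\{g\in\C[x_1,x_2]:\deg g\leq 2d\},\qquad
W_{123}=x_{13}^d\,x_{23}^d\,x_{12}^{-3d}\,\C[x_3].
\end{gather*}
If $f\in W_I$ and we insert the variables indexed by $J\subseteq I$, the
$u$-factors of $\Phi f$ lie in $W_J$. This is clear for $|J|\leq1$. For $J=I$
it holds because $W_I$ is stable under simultaneous translation. For
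$I=\{1,2,3\}$ and $J=\{i,3\}$, they are polynomials divisible by
$(u_i-u_3)^d$. For $I=\{1,2,3\}$ and $J=\{1,2\}$, it holds because
$x_{13}^dx_{23}^d$ has degree $2d$ in $x_1,x_2$.

For a decomposition $I=I_1\sqcup\dots\sqcup I_n$, let $\gamma$ be the result of
inserting all the blocks (see the Appendix). Any block can be inserted first,
so the terms of $\gamma f$ lie in
$\mc(n)\otimes W_{I_1}\otimes\dots\otimes W_{I_n}$.

Let $U_I$ be the graded dual of $W_I$, with the dual of the finite-dimensional
space $(W_I)_m$ placed in degree $m$. Put $U^d=\bigoplus_IU_I$. For
$v_j\in U_{I_j}$, let $\theta_m(v_1,\dots,v_n)=0$ unless the $I_j$ are pairwise
disjoint. If they are, and their union is $I$, define
$\theta_m(v_1,\dots,v_n)\in(U_I)_m\otimes\mc(n)$ by
$$\langle\theta_m(v_1,\dots,v_n),f\rangle
=(\mathrm{Id}\otimes v_1\otimes\dots\otimes v_n)\gamma f,\qquad f\in(W_I)_m.$$
Axioms (S) and (U) are immediate. Consider axiom (I) in the form \eqref{efull}
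of the Appendix. If two of the $I_j$ meet, both sides are $0$. Otherwise, the
two sides, paired with $f$, are $v_1\otimes\dots\otimes v_n$ applied to the two
sides of the coassociativity identity for $f$. Thus $U^d$ is a VA-algebra. It
vanishes in degrees below $-3d$, so by Theorem \ref{tmain}(b) it is a uniform
vertex algebra.

The space $U_i$ has the basis $a_i^{(p)}:g\mapsto g^{(p)}(0)$, $p\geq0$, and
$Ta_i^{(p)}=a_i^{(p+1)}$. Put $a_i=a_i^{(0)}$. For $\{i,j,l\}=\{1,2,3\}$ and
$f\in W_{123}$, the definition gives
\begin{equation}
\label{ethree}
\bigl\langle a_i^{(p)}(x_i)\,a_j^{(q)}(x_j)\,a_l^{(r)},f\bigr\rangle
=\partial_{x_i}^p\partial_{x_j}^q\partial_{x_l}^r f\,\big|_{x_l=0},
\end{equation}
expanded in $\C((x_i))((x_j))$. We note two facts about degrees. First,
\begin{equation}
\label{etwo}
(W_I)_m=0\quad\text{if $|I|=2$ and $d>|m|$.}
\end{equation}
Second, $(W_{123})_m$ is $0$ for $d+m<0$, and is otherwise spanned by
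$$f_{d,m}=x_{13}^d\,x_{23}^d\,x_{12}^{-3d}\,x_3^{d+m}.$$

Now form the degreewise product $\prod_dU^d$, with coordinatewise operations.
It satisfies \eqref{etr} and \eqref{evac}. Let $E$ be the span of the constant
sequences $1$ and $a_i^{(p)}$. Let $K$ consist of the finitely supported
sequences with entries in $\bigoplus_{|I|\geq2}U_I$. Put $V=E\oplus K$. A
product with a factor in $K$ lies in $K$, and by \eqref{etwo}, so does each
$a_i^{(p)}(n)a_j^{(q)}$. Products of $1$ with elements of $E$ lie in $E$. Hence
$V$ is closed under all the products, and it is closed under $T$.

To prove \eqref{eloc} in $V$, it suffices to show that $\pi_m[a(z),b(t)]c$
vanishes in $U^d$ for $d\gg0$, since each $U^d$ is uniform. This is clear if
one of $a,b,c$ lies in $K$, or if $a$ or $b$ is $1$. So let $a=a_i^{(p)}$ and
$b=a_j^{(q)}$. If $c=1$, use \eqref{etwo}. If $c=a_l^{(r)}$, we may assume that
$i,j,l$ are distinct, and use \eqref{ethree} with $f=f_{d,m}$. For $l\neq3$,
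this function has no pole on $x_i=x_j$, so the commutator gives $0$ for every
$d$. For $l=3$, the right hand side of \eqref{ethree} vanishes as soon as
$d+m>r$. Thus $V$ is a vertex algebra.

Finally, by \eqref{ethree}, the $d$-th coordinate of
$\pi_0\,a_3(z)a_1(t)a_2$ pairs with $f_{d,0}$ to give
$$(z-t)^d\,z^{2d}\,t^{-3d}.$$
So the coefficient of $z^{3d}t^{-3d}$ is non-zero for every $d\geq1$.
\end{proof}

\noindent
{\bf Comment:} The first clause of \cite[Theorem 13]{hkp} cannot be repaired by
adding the axiom that $a(n)b=0$ for $n\gg0$. The subalgebra of $V$ formed by the
summands with $I\subseteq\{1,2\}$ is multilocal, by \eqref{etwo}, and is
therefore a VA-algebra. Yet $a_1(3d-1)a_2\neq0$ for all $d\geq 1$. This
VA-algebra is not bounded, so part (a) of Theorem \ref{tmain} is strictly more
general than part (b).

\section{Appendix: The co-operad identities}
\label{sapp}

That $\mc$ is a co-operad is \cite[Theorem 4]{hkp}. The proof of Theorem
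\ref{tmain} does not use this, but Section \ref{s4} does, so we include a
verification.

Let $f$ be a local function of variables $x_i$, $i\in I$, and let
$I=I_1\sqcup\dots\sqcup I_n$, with empty blocks allowed. Substitute
$x_i=t_j+\epsilon u_i$ for $i\in I_j$, and expand as a Laurent series in
$\epsilon$. The power of $\epsilon$ only records the total degree in $u$.
Omitting it gives the co-composition $\gamma f$, whose terms lie in
$\mc(n)\otimes\mc(|I_1|)\otimes\dots\otimes\mc(|I_n|)$. Equivariance and the
counit identities are immediate.

Once the poles within the blocks are factored out, $\gamma$ is Taylor expansion
in all the $u_i$. It is therefore the composite of one insertion for each
block, in any order. Conversely, $\Phi$ is obtained from $\gamma$ by taking all
blocks but one to be singletons and applying the counit to them. So, given (S)
and (U), axiom (I) is equivalent to the usual axiom for an algebra over a
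co-operad,
\begin{equation}
\label{efull}
\gamma\,\theta_m(\bb_1,\dots,\bb_n)=\sum_{q_1,\dots,q_n}
\theta_m\bigl(\theta_{q_1}(\bb_1),\dots,\theta_{q_n}(\bb_n)\bigr).
\end{equation}

For coassociativity, subdivide the blocks $I_j$ into blocks $I_{jl}$, and
substitute
$$x_i=t_j+\epsilon u_{jl}+\epsilon\eta\, y_i,\qquad i\in I_{jl}.$$
Each difference $x_i-x_{i'}$ becomes $1$, $\epsilon$ or $\epsilon\eta$ times a
polynomial which is non-zero at $\epsilon=\eta=0$. Hence $f$ becomes a Laurent
monomial in $\epsilon,\eta$ times a rational function regular at
$\epsilon=\eta=0$ over $\C(t,u,y)$. Its expansion is thus the same whether we
begin with $\epsilon$ or with $\eta$. Beginning with $\epsilon$ gives
$(\mathrm{Id}\otimes\gamma\otimes\dots\otimes\gamma)\gamma f$, and beginning
with $\eta$ gives $(\gamma\otimes\mathrm{Id})\gamma f$. This is
coassociativity.

\end{document}
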